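\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nP}{\mathbf{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sU}{\mathscr{U}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Betti numbers in higher rank and in small degree]{Graded Betti numbers of general curves in higher rank and in small degree}
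\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee, Li and Park computed the Betti table of a general curve $C$ of genus $g$ embedded by a line bundle $L$ with $H^1(C,L\otimes\omega_C^{-1})=0$. We extend their theorem to vector bundles $E$ of any rank $n$. When $\deg E\geq(2n+1)g$, one closed formula gives all graded Betti numbers of the scroll $\nP(E)$, both for general $E$ and for every very stable $E$ with $H^1(C,E\otimes\omega_C^{-1})=0$. In rank one, we also determine the complete Betti table of a general line bundle in almost all degrees between $g$ and $g+o(g^{3/5})$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a smooth projective complex curve $C$ of genus $g\geq2$ and gonality $k$. Let $E$ be a globally generated vector bundle on $C$ of rank $n$ and degree $d$ with $H^1(C,E)=0$, and put $r:=h^0(C,E)-1=d-n(g-1)-1$. The section ring of the scroll $(\nP(E),\sO(1))$ is $\bigoplus_{j\geq0}H^0(C,S^jE)$. We denote its Koszul cohomology groups by $K_{p,q}(C,E)$ and their dimensions by $\kappa_{p,q}(C,E)$. Apart from $\kappa_{0,0}=1$, only the weights $q=1,2$ occur, and
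\begin{equation}\label{eq:diff}
\kappa_{p,1}(C,E)-\kappa_{p-1,2}(C,E)=d\binom{r-n}{p}+(g-1)\binom{r+1-n}{p+1}-g\binom{r+1}{p+1}.
\end{equation}
The problem is to find the two numbers on the left when neither of them is zero.

\medskip

For a line bundle $L$ of large degree, the work of Green \cite{Green84}, Green--Lazarsfeld \cite{GL88}, Ein--Lazarsfeld \cite{EL15} and Niu--Park \cite{NP24} shows that this happens for $g-k$ values of $p$. Lee--Li--Park \cite[Theorem 1.1]{LLP26} computed these entries when $H^1(C,L\otimes\omega_C^{-1})=0$ and
\begin{equation}\tag{BN}\label{BN}
k=\lfloor(g+3)/2\rfloor,\quad\text{and}\quad\dim W^1_k(C)=0\text{ if $g$ is even}.
\end{equation}
Condition \eqref{BN} holds for a general curve, and the condition on $L$ forces $d\geq3g-3$. In higher rank, Butler \cite{Butler94} and E.~Park \cite{Park06} gave sufficient conditions for property $N_p$, but we know of no computation of the Betti table. The scroll is then not arithmetically Cohen--Macaulay, and we shall see that its two rows overlap in about $(1-1/n)r$ columns, a number which grows with $d$.

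\medskip

Our main theorem extends that of Lee--Li--Park to every rank. Recall that $E$ is \emph{very stable} if there is no nonzero nilpotent map $E\to E\otimes\omega_C$. All line bundles are very stable, and so is a general stable bundle \cite[Proposition 3.5]{Laumon88}. We write $[P]_{s^av^b}$ for the coefficient of $s^av^b$ in a series $P$, and we set
$$
\alpha:=1+v+\cdots+v^{n-1},\qquad\beta:=n+(n-1)v+\cdots+v^{n-1},\qquad\nu:=n(p+1)+g-r-2.
$$

\begin{theorem}\label{thm:main1}
Assume that $C$ satisfies \eqref{BN}, that $E$ is very stable, and that one of the following holds:
$$
\mathrm{(a)}\ H^1(C,E\otimes\omega_C^{-1})=0;\qquad\mathrm{(b)}\ d>(3n+1)(g-1);\qquad\mathrm{(c)}\ E\text{ is general}.
$$
Then, for $g\leq p\leq r$,
$$
\kappa_{p-1,2}(C,E)=\left[(\alpha+s)^{p-g}\,(\beta+ns+vs^2)^g\,\frac{\alpha+2s+(1-v)s^2}{(1+(1-v)s)^2}\right]_{s^{g-1}v^{\nu}}.
$$
If $d\geq(2n+1)g$, then moreover $\kappa_{p-1,2}(C,E)=0$ for $p\leq g$, so this formula and \eqref{eq:diff} give the complete Betti table.
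\end{theorem}

For $n=1$ and $d\geq3g-1$, the range $p\geq g$ contains every entry computed in \cite[Theorem 1.1]{LLP26}, and we obtain a new proof of that result. One would like to drop the restriction $p\geq g$, but in higher rank the formula can fail already for $p=g-1$ (Remark \ref{rem:sharp}). The shape of the table is as follows.

\begin{corollary}\label{cor:shape}
Let $E$ be a very stable bundle with $d\geq(2n+1)g$ satisfying \textup{(a)}, \textup{(b)} or \textup{(c)}, and let $1\leq p\leq r$.
\begin{enumerate}
\item On any curve $C$, we have $K_{p,1}(C,E)\neq0$ if and only if $p\leq r-nk$.
\item If $C$ satisfies \eqref{BN}, then $K_{p-1,2}(C,E)\neq0$ if and only if $\nu\geq0$. When $\nu=0$, its dimension is $n^g\binom{p}{g-1}$.
\end{enumerate}
\end{corollary}

Following Voisin \cite{Voisin02} and Ein--Lazarsfeld \cite{EL15}, we compute syzygies on a symmetric product, here $C_{p+1}$. We resolve its diagonal by a Koszul complex, in the manner of Beilinson \cite{Beilinson78}. This filters the syzygies by pieces living on $C_l$ for $0\leq l\leq p+1$. For small $l$, the pencils on $C$ force the piece into cohomological degrees $\leq0$. For large $l$, the line bundle quotients of $E$ force it into degrees $\geq1$. Each Betti number is therefore an Euler characteristic. The use of incidence divisors together with dimension estimates comes from Niu--Park \cite{NP24}, and the plan of reducing to Riemann--Roch comes from \cite{LLP26}.

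\medskip

Our second theorem concerns rank one, in degrees far below $3g-3$.

\begin{theorem}\label{thm:main2}
Let $C$ be general, let $L$ be a general line bundle of degree $g+r$ with $r\geq3$, and let $p\geq1$.
\begin{enumerate}
\item If $r\leq\sqrt{(p+1)g}-16(p+1)^2$, then $K_{p,1}(C,L)=0$.
\item If $r\geq\sqrt{(p+1)g}+16(p+1)^2$, then $K_{p-1,2}(C,L)=0$.
\end{enumerate}
Consequently, for $R\geq\sqrt g$ and all but $O(R^6/g^3)$ values of $r\leq R$, we have $\kappa_{p,1}\cdot\kappa_{p-1,2}=0$ for every $p$, so that \eqref{eq:diff} gives the complete Betti table.
\end{theorem}

The point is the uniformity in $p$: the exceptional degrees have density zero whenever $R=o(g^{3/5})$. Ballico \cite{Ballico96} proved property $N_p$ for, roughly, $g<r^2/(2p+2)$. Our proof uses curves with secant lines, as in Ballico--Ellia \cite{BE87}, and a variant of Hirschowitz's Horace method \cite{Hirschowitz85}. We expect $\kappa_{p,1}\cdot\kappa_{p-1,2}=0$ for all $r\leq g$, but we have not been able to prove this.

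\medskip

Section \ref{sec:prelim} contains notation and three lemmas. Theorem \ref{thm:main1} and its corollary are proved in Section \ref{sec:rank}, and Theorem \ref{thm:main2} in Section \ref{sec:small}.

\section{Preliminaries}\label{sec:prelim}

\noindent Throughout, $m:=p+1$. A scheme of negative dimension is empty. Symmetric and exterior powers of complexes of vector bundles are taken in the graded sense.

\subsection{Koszul cohomology}
Let $V:=H^0(C,E)$, let $M$ be the kernel of $V\otimes\sO_C\to E$, and put $B_m:=(\wedge^mV\otimes\sO_C)/\wedge^mM$. There is an exact sequence
$$
0\longrightarrow B_m\longrightarrow\wedge^{m-1}V\otimes E\longrightarrow\wedge^{m-2}V\otimes S^2E\longrightarrow\cdots\longrightarrow S^mE\longrightarrow0.
$$
For $j\geq1$, the bundle $S^jE$ is a quotient of a sum of copies of $E$, so it has no $H^1$. Hence $K_{*,q}(C,E)=0$ for $q\geq3$, and
\begin{equation}\label{eq:B}
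K_{p,1}(C,E)=H^0(C,B_m)/\wedge^mV,\qquad K_{p-1,2}(C,E)=H^1(C,B_m).
\end{equation}
Riemann--Roch now gives \eqref{eq:diff}. For $1\leq p<r$ we have
\begin{equation}\label{eq:mono}
K_{p,1}=0\ \Longrightarrow\ K_{p+1,1}=0,\qquad K_{p-1,2}\neq0\ \Longrightarrow\ K_{p,2}\neq0.
\end{equation}
The first implication follows from minimality of the resolution. For the second, $K_{p-1,2}^\vee$ is the kernel of $\wedge^mV^\vee\otimes H^0(\omega_C)\to H^0(\wedge^mM^\vee\otimes\omega_C)$, and these kernels are preserved by wedging with $V^\vee$.

\subsection{Symmetric products}
For a bundle $F$ on $C$, let $F^{[l]}$ be the bundle on $C_l$ with fiber $H^0(F|_\xi)$ at $\xi$. We have $\omega_C^{[l]}=\Omega^1_{C_l}$, and we write $\det\sO_C^{[l]}=\sO(-\delta_l)$. The incidence divisor $D_{l,j}\subseteq C_l\times C_j$ is the ramification divisor of the addition map $\sigma\colon C_l\times C_j\to C_{l+j}$. On $C_l$, consider the complexes
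$$
\sM_l:=R\pr_{1*}\big((\sO\boxtimes E)(-D_{l,1})\big)=[V\otimes\sO\to E^{[l]}],\qquad\sR_l:=R\pr_{1*}\sO(D_{l,1}),
$$
in degrees $0,1$. The cone of the constant section $1\colon\sO\to\sR_l$ is
$$
\sT_l=[T_{C_l}\to H^1(\sO_C)\otimes\sO],
$$
also in degrees $0,1$. Its dual is the evaluation map $H^0(\omega_C)\otimes\sO\to\omega_C^{[l]}$.

Let $\sN$ be the alternating part of the direct image of $E^{\boxtimes m}$ under $C^m\to C_m$. The K\"unneth formula gives $R\Gamma(\sN)=\wedge^mV$ and
\begin{equation}\label{eq:kunneth}
R\pr_{1*}\big((\sO\boxtimes\sN)(-D_{l,m})\big)=\wedge^m\sM_l,\qquad R\pr_{1*}\sO(D_{l,j})=S^j\sR_l.
\end{equation}
For $l=1$, the first formula and the restriction sequence of $D_{1,m}$ yield
\begin{equation}\label{eq:N}
R\Gamma(C_m,\sN\otimes\sO_C^{[m]})=R\Gamma(C,B_m).
\end{equation}
We need the following standard acyclicity criterion.

\begin{lemma}\label{lem:acyclic}
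Let $\mathscr C=[F\xrightarrow{\psi}G]$ be a complex of vector bundles of ranks $a,b$, in degrees $-1,0$, on a smooth variety $Y$. Assume that $\pi\colon Z=\nP(\coker\psi)\to Y$ satisfies $\dim Z\leq\dim Y+b-a-1$. If $j\geq0$ and $j>a-b$, then $S^j\mathscr C\cong R\pi_*\sO_Z(j)$, and this complex is a sheaf in degree $0$.
\end{lemma}

\begin{proof}
The scheme $Z\subseteq\nP(G)$ is the zero locus of $F\to\sO(1)$, and by hypothesis it is resolved by the Koszul complex. After twisting, the terms are $\wedge^iF\otimes\sO(j-i)$ with $j-i>-b$. They have no higher direct images, and their direct images form $S^j\mathscr C$. Finally, $S^j\mathscr C$ lies in degrees $\leq0$, while $R\pi_*\sO_Z(j)$ lies in degrees $\geq0$.
\end{proof}

\subsection{Brill--Noether loci and Quot schemes}
For the complexes $\sT_l^\vee$ and $\sM_l[1]$, the scheme $Z$ of Lemma \ref{lem:acyclic} is respectively
\begin{align*}
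P_l&:=\{(\xi,\Lambda)\mid\xi\in C_l,\ \Lambda\subseteq|\xi|\text{ a pencil containing }\xi\},\\
Z_l&:=\{(\xi,[\phi])\mid\xi\in C_l,\ 0\neq\phi\in\Hom(E,\omega_C(\xi))\}.
\end{align*}
Over any base, a line subbundle of $H^0(\sO_\xi(\xi))$ mapping to zero in $H^1(\sO_C)$ is the same as a family of pencils in $H^0(\sO_C(\xi))$ containing $1$. Thus $P_l$ is, as a scheme, the tautological $\nP^1$-bundle over $G^1_l(C)$ (see \cite[Section IV.3]{ACGH85}). On a fiber $\Lambda$, the tautological quotient $\sO(1)$ of $\Omega^1_{C_l}$ is $\Omega^1_\Lambda$, of degree $-2$.

\begin{lemma}\label{lem:pencils}
If $C$ satisfies \eqref{BN}, then $\dim P_l\leq2l-g-1$ for every $l$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1]{FHL84}, condition \eqref{BN} implies $\dim W^1_j(C)\leq2j-g-2$ for all $j$; see \cite[Subsection 2.3]{LLP26}. Subtracting $i-1$ fixed points embeds $W^i_l(C)$ in $W^1_{l-i+1}(C)$. Over $W^i_l\setminus W^{i+1}_l$, the fibers of $G^1_l(C)$ have dimension $2(i-1)$. Hence $\dim G^1_l(C)\leq2l-g-2$.
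\end{proof}

\begin{lemma}\label{lem:quot}
Let $E$ be very stable and satisfy \textup{(a)}, \textup{(b)} or \textup{(c)}, and let $0\leq l\leq r+1$. Then $\dim Z_l\leq(n+1)l-r-2$, and $Z_l$ is empty if $nl<r+2-g$.
\end{lemma}

\begin{proof}
Let $Q_l$ parametrize the pairs $(A,[\phi])$ with $A\in\Pic^l(C)$ and $0\neq\phi\colon E\to\omega_C\otimes A$. Suppose that $\phi$ is surjective, with kernel $F$. A nonzero map $\omega_C\otimes A\to F\otimes\omega_C$ would give a nonzero nilpotent map $E\to E\otimes\omega_C$. So $H^1(F^\vee\otimes\omega_C\otimes A)=0$ by duality, and the tangent space to the Quot scheme at $\phi$ has dimension $\chi(F^\vee\otimes\omega_C\otimes A)=nl+g-r-2$. A map with $t$ zeros is determined by a divisor of degree $t$ and a surjection in $Q_{l-t}$. Therefore
$$
\dim Q_l\leq nl+g-r-2,
$$
which proves the last assertion.

In case (a), every $A$ occurring in $Q_l$ is nonspecial, because $E\otimes\omega_C^{-1}\to A$ is generically surjective. The same is true in case (b), since $nl\geq r+2-g>n(2g-2)$. In both cases the fibers $|A|$ of $Z_l\to Q_l$ have dimension $l-g$, and the bound follows. Finally, the schemes $Z_l$ of the twists of $E$ by $\Pic^0(C)$ are the fibers of the difference map $C_l\times Q_l\to\Pic^0(C)$. So the bound holds for a general twist, and hence for a general bundle by semicontinuity.
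\end{proof}

\section{Graded Betti numbers in arbitrary rank}\label{sec:rank}

\noindent We first construct the filtration described in the introduction. For $0\leq l\leq m$, put
$$
G_l:=R\Gamma\big(C_l,\ \sO(\delta_l)\otimes S^{m-l}\sT_l\otimes\wedge^m\sM_l\big)[l-1].
$$

\begin{proposition}\label{prop:filtration}
There is a complex $F$ with an increasing filtration whose successive quotients are $G_0,\ldots,G_m$, such that $h^0(F)=\kappa_{p,1}(C,E)$, $h^1(F)=\kappa_{p-1,2}(C,E)$, and $H^i(F)=0$ for $i\neq0,1$.
\end{proposition}

\begin{proof}
For $q\in\{m-1,m\}$, let $\sU_q$ be the bundle on $C_m\times C_q$ with fiber $H^0(\sO_C(\eta)|_\xi)$ at $(\eta,\xi)$. Its canonical section vanishes on $\{\xi\leq\eta\}\cong C_q\times C_{m-q}$, which has codimension $q$. So the Koszul complex $\Kos_q$, with $\wedge^l\sU_q^\vee$ in degree $-l$, resolves this subscheme. Put $F_q:=R\Gamma(\pr_1^*\sN\otimes\Kos_q)$, filtered by $l$. By \eqref{eq:N},
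$$
F_{m-1}=R\Gamma(\sN\otimes\sO_C^{[m]})=R\Gamma(C,B_m),\qquad F_m=R\Gamma(\sN)=\wedge^mV.
$$

To find the graded pieces, let $\sigma\colon C_m\times C_l\times C_{q-l}\to C_m\times C_q$ be addition. Restriction to a subdivisor of degree $l$ induces a map
$$
\wedge^l\sU_q\longrightarrow\sigma_*\sO(D_{m,l}-\delta_l),
$$
and this is an isomorphism (cf.\ \cite{LT07}). Indeed, the question is local, so we may replace $C$ by the affine line. The wedge products of $1,z,\ldots,z^{q-1}$ then map to the Schur polynomials of the partitions in an $l\times(q-l)$ box. These form a basis of the $\mathfrak S_l\times\mathfrak S_{q-l}$-invariants over the $\mathfrak S_q$-invariants. Duality for $\sigma$ gives $\wedge^l\sU_q^\vee=\sigma_*\sO(\delta_l-D_{m,l}+D_{l,q-l})$. Projecting to $C_l$ and using \eqref{eq:kunneth}, we see that the $l$-th graded piece of $F_q$ is
\begin{equation}\label{eq:gr}
R\Gamma\big(C_l,\ \sO(\delta_l)\otimes S^{q-l}\sR_l\otimes\wedge^m\sM_l\big)[l].
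\end{equation}

Next, let $\pi$ and $\sigma'$ be the projection and the addition map from $C_m\times C_{m-1}\times C$ to $C_m\times C_{m-1}$ and to $C_m\times C_m$. The restriction $\sigma'^*\sU_m\to\pi^*\sU_{m-1}$ respects the canonical sections, so it induces $\pi^*\Kos_{m-1}\to\sigma'^*\Kos_m$. Pulling back by $\pi$, applying this map and taking the trace along $\sigma'$ defines a filtered morphism $\tau\colon F_{m-1}\to F_m$. If we forget the filtrations, $\tau$ is induced by the trace $\sO_C^{[m]}\to\sO_{C_m}$, which is a split surjection. By \eqref{eq:B}, the complex $F:=\operatorname{cone}(\tau)[-1]$ has the asserted cohomology.

Over reduced divisors $\xi$, a section of $\wedge^l\sU_q^\vee$ has one component $f(\xi',\xi'')$ for each decomposition $\xi=\xi'+\xi''$ with $\deg\xi'=l$. There the map $\sigma'_*\pi^*\wedge^l\sU_{m-1}^\vee\to\wedge^l\sU_m^\vee$ sends $f$ to $\sum_{x\in\xi''}f(\xi',\xi''-x,x)$. A map of vector bundles is determined on a dense open set. So on \eqref{eq:gr}, the morphism $\tau$ is pull-back and trace along
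$$
C_{m-l-1}\longleftarrow C_{m-l-1}\times C\longrightarrow C_{m-l}.
$$
Up to a nonzero constant, this is multiplication $S^{m-l-1}\sR_l\to S^{m-l}\sR_l$ by the section $1$. Its cone is $S^{m-l}\sT_l$, so the $l$-th graded piece of $F$ is $G_l$.
\end{proof}

The next proposition shows that each piece contributes to only one row of the Betti table.

\begin{proposition}\label{prop:vanishing}
Let $E$ be as in Lemma \ref{lem:quot}, and let $g\leq p\leq r$.
\begin{enumerate}
\item If $nl>r-p$, then $H^i(G_l)=0$ for $i\leq0$.
\item If $nl\leq r-p$ and $l<k$, then $G_l=0$.
\item If $nl\leq r-p$ and $C$ satisfies \eqref{BN}, then $H^i(G_l)=0$ for $i\geq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
$(1)$ We have $m>r+1-nl$. By Lemmas \ref{lem:acyclic} and \ref{lem:quot}, the complex $\wedge^m\sM_l=S^m(\sM_l[1])[-m]$ is a sheaf in degree $m$. Since $S^{m-l}\sT_l$ is a complex of vector bundles in degrees $\geq0$, the cohomology of $G_l$ lies in degrees $\geq m-l+1\geq1$.

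\medskip

\noindent $(2)$ Here $P_l$ is empty and $m-l>g-l$, so Lemma \ref{lem:acyclic} gives $S^{m-l}\sT_l^\vee=0$.

\medskip

\noindent $(3)$ Since $nl\leq r-g$, the scheme $Z_l$ is empty, and $\sM_l$ is a vector bundle. By Serre duality and Lemmas \ref{lem:acyclic} and \ref{lem:pencils},
$$
G_l^\vee=R\Gamma(P_l,\mathscr A)[1],\qquad\mathscr A:=\sO_{P_l}(m-l)\otimes\pi^*\big(\omega_{C_l}(-\delta_l)\otimes\wedge^m\sM_l^\vee\big).
$$
So it suffices to show that $H^0(P_l,\mathscr A)=0$. Let $\Lambda\subseteq|\xi|$ be a pencil. The restriction of $\sO(D_{l,1})$ to $\Lambda\times C$ is $\sO(1)\boxtimes\sO_C(\xi)$. Hence $\sM_l|_\Lambda$ is a sum of copies of $\sO(-1)$, and $\deg B^{[l]}|_\Lambda=\chi(B(-\xi))$ for every line bundle $B$ on $C$. Taking $B=\omega_C$ and $B=\sO_C$, we find that $\omega_{C_l}(-\delta_l)$ has degree $-2l$ on $\Lambda$. Thus, on each fiber of the $\nP^1$-bundle $P_l\to G^1_l(C)$, the bundle $\mathscr A$ is a sum of line bundles of degree $-2(m-l)-2l+m=-m$. It has no nonzero sections.
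\end{proof}

\begin{proposition}\label{prop:euler}
For $g\leq p\leq r$, the number $-\sum_{nl>r-p}\chi(G_l)$ equals the coefficient displayed in Theorem \ref{thm:main1}.
\end{proposition}

\begin{proof}
Let $x$ and $\theta$ be the usual divisor classes on $C_l$. By \cite[Section VIII.2]{ACGH85},
$$
\ch\sR_l=e^x(l+1-g-\theta),\qquad\ch\sM_l=e^{-x}(r+1-nl-n\theta).
$$
Expressing symmetric and exterior powers through Adams operations, we obtain
\begin{align*}
\ch S^{q-l}\sR_l&=e^{(q-l)x}\big[(1+w)^{q-g}e^{-w\theta}\big]_{w^{q-l}},\\
\ch\wedge^m\sM_l&=e^{-mx}\big[(1+t)^{r+1-nl}e^{-n\theta t/(1+t)}\big]_{t^m}.
\end{align*}
We also have $[\delta_l]=(l+g-1)x-\theta$, $x^{l-i}\theta^i=i!\binom gi$, and
$$
\td(C_l)=\Big(\frac{x}{1-e^{-x}}\Big)^{l+1-g}\exp\Big(\frac{\theta}{e^x-1}-\frac{\theta}{x}\Big).
$$
The substitution $z=1-e^{-x}$ gives Macdonald's formula \cite{Macdonald62}
$$
\int_{C_l}e^{ax+b\theta}\td(C_l)=\big[(1-z)^{-a-1}(1+(b-1)z)^g\big]_{z^l}.
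$$
Apply this to \eqref{eq:gr} for $q=m$ and $q=m-1$, and subtract. Since $(1+w)-w(1-z)=1+wz$, the result is
$$
\chi(G_l)=(-1)^{l-1}\Big[(1+t)^{r+1-nl}\,c_l\Big(\frac{nt}{1+t}\Big)\Big]_{t^m},
$$
where
$$
c_l(\lambda):=\big[(1+wz)(1+w)^{p-g}(1-z)^{-g}(1-(2+\lambda+w)z)^g\big]_{z^lw^{m-l}}
$$
is a polynomial of degree at most $g<m$.

For $0\leq a\leq m$ and any integer $b$, comparing binomial coefficients shows that
$$
(-1)^m\big[(1-v)^{-m-1}(1-v^{-1})^a\big]_{v^{-b-1}}=
\begin{cases}
\binom{b-a}{m-a}=\big[(1+t)^{b-a}t^a\big]_{t^m}&\text{if }b<m,\\
0&\text{if }b\geq m.
\end{cases}
$$
We use this with $b=r+1-nl$. Putting $u:=v^n$ and $\lambda:=n(1-v^{-1})$, we get
$$
-\sum_{nl>r-p}\chi(G_l)=\big[(1-v)^{-m-1}P\big]_{v^{nm-r-2}},\qquad P:=\sum_{l=0}^m(-u)^{m-l}c_l(\lambda).
$$
Now $P$ is the coefficient of $z^m$ in the series defining $c_l$, after setting $w=-uz$. With $y=1/z$, the residue theorem identifies $P$ with the sum of the residues at $y=0$ and $y=1$ of
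$$
(1-uy^{-2})\,(y-1)^{-g}\,(y-u)^{p-g}\,\big(y^2-(2+\lambda)y+u\big)^g\,dy.
$$
The residue at $0$ is divisible by $u^{m-1}$ and has degree at most one in $\lambda$. Its order in $v$ is thus at least $nm-n-1>nm-r-2$, so it contributes nothing. At $y=1$, put $y=1+(1-v)s$. Then
$$
y-u=(1-v)(\alpha+s),\qquad y^2-u=(1-v)\big(\alpha+2s+(1-v)s^2\big),
$$
$$
y^2-(2+\lambda)y+u=v^{-1}(1-v)^2(\beta+ns+vs^2).
$$
So this residue is $v^{-g}(1-v)^{m+1}$ times the coefficient of $s^{g-1}$ in the series of Theorem \ref{thm:main1}. Since $nm-r-2+g=\nu$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Proposition \ref{prop:filtration} gives an exact triangle $F'\to F\to F''$, where $F'$ is built from the $G_l$ with $nl\leq r-p$ and $F''$ from the others. By Proposition \ref{prop:vanishing}, $F'$ lies in degrees $\leq0$ and $F''$ in degrees $\geq1$. So the only cohomology of $F''$ is $H^1(F'')=H^1(F)$. Hence $\kappa_{p-1,2}(C,E)=-\chi(F'')$, and Proposition \ref{prop:euler} gives the formula.

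For $p=g$ we have $\nu=(2n+1)g-1-d$. If $d\geq(2n+1)g$, this is negative, so $K_{g-1,2}(C,E)=0$. Now apply \eqref{eq:mono}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:shape}]
$(1)$ Suppose that $p>r-nk$. Then $p\geq g$, because $k\leq g+1$. By Proposition \ref{prop:vanishing} (1) and (2), we get $H^0(F)=0$. Conversely, if $A$ is a pencil of degree $k$, then $h^0(E\otimes A^{-1})\geq r+1-nk$. The nonvanishing theorem of Green--Lazarsfeld \cite[Appendix]{Green84} on $\nP(E)$, together with \eqref{eq:mono}, gives $K_{p,1}\neq0$ for $1\leq p\leq r-nk$.

\medskip

\noindent $(2)$ The vanishing for $\nu<0$ and the value for $\nu=0$ follow at once from Theorem \ref{thm:main1}. Modulo $v^n$, the fraction in the formula equals $1/(1-v)$. So the coefficient is positive for $0\leq\nu<n$, and \eqref{eq:mono} handles larger $p$.
\end{proof}

\begin{remark}\label{rem:sharp}
For $g=n=2$ and $d=10$, Theorem \ref{thm:main1} gives the Betti table
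$$
\begin{array}{c|ccccccc}
&0&1&2&3&4&5&6\\\hline
0&1&-&-&-&-&-&-\\
1&-&9&8&3&-&-&-\\
2&-&-&28&56&45&16&2
\end{array}
$$
To see that the condition $p\geq g$ is needed, take a general bundle with $g=2$, $n=3$, $d=11$. It satisfies (a), (b) and (c). For $p=1$ we have $\nu=-1$, so the formula returns $0$. However, $\dim S^2V=36$ and $h^0(S^2E)=38$, so $\kappa_{0,2}\geq2$.
\end{remark}

\section{Graded Betti numbers in small degree}\label{sec:small}

\noindent We deduce Theorem \ref{thm:main2} from an interpolation problem that can be solved exactly. Put $e:=8m$, and let $W$ be the space of polynomials of degree $<e$ in one variable. Call $w\in\mathbf Z^j$ \emph{admissible} if $w_u=8(j+1)+4\epsilon_u$ with $\epsilon_u\in\{-1,0,1\}$ and $\sum\epsilon_u=0$.

\begin{lemma}\label{lem:round}
Let $w\in\mathbf Z^j$ be admissible, with $1\leq j<m$. There are $w^1,\ldots,w^e\in\mathbf Z^j$ such that $w_u^x\leq w_u$, $\sum_x(w_u-w^x_u)=16e$ for all $u$, and each $w^x$ has a zero entry whose removal leaves an admissible vector.
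\end{lemma}

\begin{proof}
The numbers $e(2-\epsilon_u)/(2j)$ exceed $4$ and have sum $e$. Round them to integers $k_u\geq4$ with sum $e$. The integers $s_u:=2jk_u-e(2-\epsilon_u)$ are even, have sum $0$, and satisfy $|s_u|\leq2j-2$. Choose a map $t\colon\{1,\ldots,e\}\to\{1,\ldots,j\}$ with fibers of sizes $k_u$.

We claim that there is a matrix $(\epsilon_{xu})$ with entries in $\{-1,0,1\}$, with $\epsilon_{x,t(x)}=0$, with row sums $0$, and with column sums $s_u$. For $j\leq2$ all $s_u$ vanish, and we take the zero matrix. For $j\geq3$, the real entries
$$
\frac{(j-1)s_u+s_{t(x)}}{j(j-2)k_{t(x)}}\qquad(u\neq t(x))
$$
lie in $[-1,1]$ and have the required sums. A real matrix with integral row and column sums can be rounded entrywise without changing these sums, which proves the claim. Now set $w^x_{t(x)}:=0$, and $w^x_u:=8j+4\epsilon_{xu}$ for $u\neq t(x)$. Then $w_u^x\leq w_u$, and $\sum_xw^x_u=8j(e-k_u)+4s_u=e(w_u-16)$.
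\end{proof}

\begin{proposition}\label{prop:interp}
Regard $W^{\otimes m}$ as polynomials in $z_1,\ldots,z_m$. For $i<j$, let $\Gamma_{ij}$ consist of $16e$ general points of the $(z_i,z_j)$-plane. Then the map
$$
(W^{\otimes m})^{\oplus m}\longrightarrow\bigoplus_{i<j}\bigoplus_{\gamma\in\Gamma_{ij}}W^{\otimes(m-2)},\qquad(f_1,\ldots,f_m)\longmapsto\big((f_i-f_j)|_\gamma\big)
$$
is surjective, with kernel $\{f_1=\cdots=f_m\}$. The analogous map in fewer variables is also surjective.
\end{proposition}

\begin{proof}
The target has dimension $(m-1)e^m$, and the last assertion follows from the first by specializing variables. So it suffices to compute the kernel. We prove the following by induction on $j<m$.

\emph{Let $w\in\mathbf Z^j$ be admissible. Let $f_0=0,f_1,\ldots,f_j\in W^{\otimes(j+1)}$ be polynomials in $z_0,\ldots,z_j$ such that $f_u=f_{u'}$ on $\Gamma_{uu'}$ for $0\leq u<u'\leq j$. Suppose that, for $u\geq1$, $f_u$ vanishes at $e-w_u$ general values of $z_u$. Then all $f_u$ are zero.}

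The case $j=m-1$, $w_u=e$ is what we need, and the case $j=0$ is trivial. The statement is an open condition on the points, so we may specialize them. Fix distinct numbers $a_1,\ldots,a_e$, and let $\Gamma_{0u}$ have $w_u-w^x_u$ general points on the line $z_0=a_x$, with $w^x$ as in Lemma \ref{lem:round}. After setting $z_0=a_x$, the polynomial $f_u$ vanishes at $e-w^x_u$ values of $z_u$. For the index with $w^x_u=0$ it vanishes identically, and it can play the role of $f_0$ in the induction hypothesis. So every $f_u$ vanishes at $z_0=a_1,\ldots,a_e$, and hence is zero.
\end{proof}

We now construct nodal curves. Take a smooth rational curve $X_0$, the \emph{spine}, and attach smooth rational curves $X_1,\ldots,X_t$, the \emph{teeth}, along disjoint finite sets $N_\sigma=X_\sigma\cap X_0$. For $1\leq\sigma<\tau\leq t$, choose a general set $\Gamma_{\sigma\tau}\subseteq X_\sigma\times X_\tau$ of $16e$ points. A \emph{secant} is a further rational component, carrying $\sO(1)$, that joins two given points.

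A nodal curve with a line bundle can be smoothed, and the universal Picard variety is irreducible. By \eqref{eq:B} and semicontinuity, it is enough to find a connected nodal curve $Y$ of genus $g$ and a globally generated nonspecial $L$ on $Y$, with $\dim V=r+1$ for $V:=H^0(Y,L)$, such that $H^0(\wedge^pM\otimes L)=\wedge^mV$ in case (1), and $H^1(\wedge^pM\otimes L)=0$ in case (2).

\begin{proof}[Proof of Theorem \ref{thm:main2} \textup{(1)}]
We have $K_{p,1}(C,L)\subseteq K_{p,1}(C,L(\xi))$ for $\xi$ effective. After increasing $r$ by $8m^2$, we may therefore assume that $r\geq2e$ and $(r+8m^2)^2\leq mg$.

Take $t:=\lceil(r+1)/e\rceil+m-1$ and $|N_\sigma|=e$. Let $L$ have degree $r$ on the spine and $e-1$ on each tooth, and add the secants given by all $\Gamma_{\sigma\tau}$. The genus is
$$
t(e-1)+8et(t-1)\leq(et)^2/m\leq(r+8m^2)^2/m\leq g.
$$
Add secants of the spine until the genus is $g$. Then $L$ is nonspecial and $V=H^0(X_0,L)$. As $r\geq2e$, the space $V$ surjects onto the sections over any two teeth, so $L$ is globally generated.

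A section of $\wedge^pM\otimes L$ is an $m$-linear form $\phi$ on $V^\vee$, alternating in the last $p$ arguments, with $\phi(y,y,\ldots)=0$ whenever $y$ is evaluation at a point of $Y$. If $y,y'$ are the ends of a secant, polarization gives $\phi(y,y',\ldots)=-\phi(y',y,\ldots)$. Put
$$
f_i(y_1,\ldots,y_m):=(-1)^{i-1}\phi(y_i,y_1,\ldots,\widehat{y_i},\ldots,y_m).
$$
Then $f_i=f_j$ whenever $y_i,y_j$ are the ends of a secant. By Proposition \ref{prop:interp}, $f_1-f_2$ vanishes when the $y_i$ lie on $m$ distinct teeth. Any $t-m+1$ teeth meet the spine in at least $r+1$ points, so they span $V^\vee$. If $f_1-f_2$ were nonzero, we could therefore choose $y_1,y_2,\ldots$ successively on distinct teeth while keeping it nonzero. Thus $f_1=f_2$, which means that $\phi\in\wedge^mV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2} \textup{(2)}]
Put $b:=16(m-1)$. If $g<2(b-1)$, then $r\geq16m^2\geq g+p$, and Green's theorem \cite[Theorem 4.a.1]{Green84} applies. Otherwise, set $t_0:=\lfloor(r-mb)/e\rfloor$. Then $e(t_0-1)\geq r-16m^2\geq\sqrt{mg}$, so $8et_0(t_0-1)\geq g$. Hence $0\leq g-t(b-1)\leq8et(t-1)$ for some $t$ with $2\leq t\leq t_0$.

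Take $|N_\sigma|=b$. Let $L$ have degree $r-te\geq mb$ on the spine and $e+b-1$ on each tooth, and add $g-t(b-1)$ of the secants given by the $\Gamma_{\sigma\tau}$. Then $L$ is nonspecial and globally generated, and $\dim V=r+1$. Let $U_\sigma\subseteq V$ consist of the sections vanishing on the spine and on all teeth other than $X_\sigma$. Thus $U_\sigma=H^0(X_\sigma,L(-N_\sigma))\cong W$.

By duality, an element of $H^1(\wedge^pM\otimes L)^\vee$ is an alternating form $\eta\colon V^m\to H^0(\omega_Y)$ satisfying
\begin{equation}\label{eq:rel}
\sum_{i=0}^m(-1)^iv_i\,\eta(v_0,\ldots,\widehat{v_i},\ldots,v_m)=0.
\end{equation}
Write $\eta_\sigma$ for its restriction to $X_\sigma$. The residues at the two ends of a secant are opposite. Suppose that $\eta\neq0$. Say that a tuple has \emph{type} $S\subseteq\{1,\ldots,t\}$ if it contains an element of $U_\sigma$ for each $\sigma\in S$. Choose $S$ maximal such that $\eta$ is nonzero on some tuple of type $S$, and put $c:=|S|\leq m$ and $N_S:=\bigcup_{\sigma\in S}N_\sigma$.

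\medskip

\noindent\emph{Step 1. On tuples of type $S$, $\eta$ vanishes on the spine and on the teeth outside $S$.} For a tooth $\tau\notin S$, apply \eqref{eq:rel} on $X_\tau$ with $v_0\in U_\tau$, and use the maximality of $S$. For the spine, fix one argument in each $U_\sigma$ with $\sigma\in S$. The resulting form in $m-c$ arguments takes values in $H^0(\omega_{X_0}(N_S))$ and satisfies \eqref{eq:rel} on $X_0$. If $c=m$, this forces it to vanish. If $c<m$, it defines a map $(\wedge^{m-c-1}M\otimes L)|_{X_0}\to\omega_{X_0}(N_S)$. The summands of $M|_{X_0}$ have degree $0$ or $-1$, and $mb-(m-c-1)>cb-2$, so this map is zero. In particular, on tuples of type $S$, no $\eta_\sigma$ has a pole in $N_\sigma$.

\medskip

Extend $\bigoplus_{\sigma\in S}U_\sigma$ to $V$ by a linearly independent set $\mathcal B$, consisting of sections $\ell_x$ dual to the points $x\in N_S$ and of sections vanishing on $N_S$. Consider tuples of type $S$ of the form $(u_1,\ldots,u_j,\mathbf b)$, where each $u_i$ lies in some $U_\sigma$ with $\sigma\in S$, and the entries of $\mathbf b$ lie in $\mathcal B$. Choose one on which $\eta\neq0$, with $j$ maximal. Fix $\mathbf b$, and put $\xi:=\eta(-,\mathbf b)$, where each $u_i$ varies in its space $U_\sigma$. Let $j_\sigma\geq1$ be the number of arguments in $U_\sigma$.

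Apply \eqref{eq:rel} on $X_\tau$ with an additional argument from $U_\tau$. The terms omitting an entry of $\mathbf b$ vanish by the maximality of $j$. Therefore:
\begin{equation}\label{eq:res}
\text{if all $u_i\in U_\tau$ vanish at an end $y\in X_\tau$ of a secant, then $\xi$ has no residue on that secant.}
\end{equation}

\noindent\emph{Step 2. If $j_\sigma\geq2$, then $\xi_\sigma=0$.} Let $x\in N_\sigma$ be such that $\ell_x$ does not occur in $\mathbf b$, and apply \eqref{eq:rel} on $X_\sigma$ with $v_0=\ell_x$. Each nonzero term other than $\ell_x\xi_\sigma$ is a section vanishing at $x$, multiplied by the value of $\eta_\sigma$ on a tuple of type $S$. By Step 1, $\xi_\sigma$ vanishes at $x$. This gives at least $b-(m-j)$ zeros.

For $\tau\in S\setminus\{\sigma\}$, let $\mathscr F_\tau\subseteq U_\tau\otimes\sO_{X_\sigma}$ consist of the local sections $u$ such that $u(y)$ vanishes at $y'$ for each $(y,y')\in\Gamma_{\sigma\tau}$. It has rank $e$ and degree $-16e$. Moreover $H^0(\mathscr F_\tau(15))=0$, because no nonzero polynomial of bidegree $(15,e-1)$ vanishes at $16e$ general points. So $\mathscr F_\tau\cong\sO(-16)^{\oplus e}$. Substituting local sections of $\mathscr F_\tau$ for the arguments in $U_\tau$ removes all poles of $\xi_\sigma$, by \eqref{eq:res}. We obtain a map from a sum of line bundles of degree $-16(j-j_\sigma)$ to a line bundle of degree at most $m-j-b-2$. It is zero, because $16(j-j_\sigma)+m-j\leq16(m-2)<b$.

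\medskip

\noindent\emph{Step 3.} The only remaining residues of $\xi$ are on secants joining two teeth with $j_\sigma=j_\tau=1$. Fix the arguments belonging to the other teeth. By \eqref{eq:res}, the residue on the secant $\gamma\in\Gamma_{\sigma\tau}$ is a linear form on a tensor power of $W$ that factors through restriction to $\gamma$. By the residue theorem on each tooth, these linear forms together annihilate the image of the map in Proposition \ref{prop:interp}. That map is surjective, so all residues vanish. All components of $Y$ are rational, so $\xi=0$, a contradiction.
\end{proof}

It remains to prove the last sentence of Theorem \ref{thm:main2}. Put $m_0:=\lceil4R^2/g\rceil$. If $R<16m_0^2$, there is nothing to prove. Otherwise, part (1) and \eqref{eq:mono} give $K_{p,1}=0$ for all $p\geq m_0-1$ and $r\leq R$. So an exceptional $r$ satisfies $|r-\sqrt{mg}|<16m^2$ for some $m<m_0$. There are $O(m_0^3)=O(R^6/g^3)$ such values.

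\end{document}
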